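\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[linesnumbered,boxed,noend,noline]{algorithm2e}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Matrix Multiplication Reductions with Optimal Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

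\begin{abstract}
Consider a time $T$ algorithm that, on two random matrices over $\F_q$, gets a $1/q+\eps$ fraction of the entries of their product right. How many times must it be run in order to multiply arbitrary matrices exactly? We show that the answer is governed by the capacity of the $q$-ary symmetric channel.
\begin{description}
\item[Two-sided error]
For every $q$ and $\eps$ we give a uniform reduction with running time
$O\big(T\cdot\frac{\log q}{\eps\log(1+q\eps)}\big)$.
The overhead does not depend on the dimension. It is $O(1/\eps^2)$ over $\F_2$, and $O(1/\eps)$ when $\eps\ge q^{-0.99}$. The best previous bound was $\widetilde O(T/\eps^2)$.
\item[One-sided error]
If the algorithm has advantage $\delta$ and its nonzero answers are always right, the running time is $O(T/\delta)$. Gola, Shinkar and Singh obtained $2^{O(\log^3(1/\delta))}\cdot T\log n$ over $\F_2$.
\item[Optimality]
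Both bounds are tight for black-box reductions whose final answer is decoded from the replies of the algorithm and a short hint. In this model we also find the optimal dependence on the failure probability, and the leading constant when many matrices are multiplied by one random matrix.
\end{description}
\end{abstract}

\section{Introduction}

Since Strassen's algorithm~\cite{Str69}, the exponent of matrix multiplication has been lowered many times, and a recent preprint brings it to $9/4$ over $\mathbb C$~\cite{OAI26}. It remains open whether nearly quadratic time is possible. One may hope that the problem becomes easier if the inputs are random and many entries of the output are allowed to be wrong. Worst-case to average-case reductions limit how much easier it can become, since they turn any algorithm for the relaxed problem into an exact one.

Gola, Shinkar and Singh~\cite{GSS24} initiated the study of such reductions, using the following measure of quality.

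\begin{definition}
For $C,Z\in\F^{n\times n}$, the \emph{agreement} $\agr(C,Z)$ is the fraction of pairs $(i,j)$ with $C_{i,j}=Z_{i,j}$.
\end{definition}

Over a field with $q$ elements, guessing achieves agreement $1/q$. It is now known that any advantage $\eps$ over guessing suffices for a reduction, and the best bound on the overhead, due to Couteau, Melissaris and Sajith~\cite{CMS26}, is $\eps^{-2}$ times a factor polylogarithmic in $n$, $q$ and $1/\eps$. In this paper we determine the right overhead. It is
\[
\kappa(q,\eps)=\frac{\log q}{\eps\cdot\log(1+q\eps)}\enspace,
\]
which always lies between $1/\eps$ and $1/\eps^2$. Up to a constant factor, $\kappa$ is the inverse of the capacity
\[
\capa(\eps)=\Big(\frac1q+\eps\Big)\log_q(1+q\eps)+\Big(1-\frac1q-\eps\Big)\log_q\Big(1-\frac{q\eps}{q-1}\Big)
\]
of the $q$-ary symmetric channel that delivers each symbol correctly with probability $1/q+\eps$.

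\paragraph{Two-sided error:}
Our main result is the following. Hidden constants are absolute unless we say otherwise.

\begin{theorem}\label{thm:main}
Let $\F$ be a field with $q$ elements, and let $0<\eps\le1-1/q$. Let $\ALG$ be an algorithm with running time $T(n)$ such that
\[
\E_{A,B\in\F^{n\times n}}[\agr(\ALG(A,B),AB)]\ge1/q+\eps\enspace.
\]
Then there is an algorithm $\ALG^*$ that makes $O(\kappa(q,\eps))$ calls to $\ALG$, runs in time $O(\kappa(q,\eps)\cdot T(n))$, and \emph{for all} $A,B\in\F^{n\times n}$ satisfies $\Pr[\ALG^*(A,B)=AB]\ge2/3$.
\end{theorem}

For constant $\eps$ the running time is $O(T(n))$, over every field. For larger fields the gain over $\eps^{-2}$ is polynomial. For instance, an algorithm that is right twice as often as a guess costs $O(q\log q)$ calls rather than $\widetilde O(q^2)$. For $\eps\ge q^{-0.99}$ the overhead is $O(1/\eps)$, the same as the best known for an algorithm that is \emph{entirely} correct on an $\eps$ fraction of the inputs~\cite{CMS26}.

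\paragraph{One-sided error:}
In the setting of the main theorem of~\cite{GSS24} the overhead is linear over every field. For $q=2$ the hypothesis below is exactly theirs.

\begin{theorem}\label{thm:onesided}
Let $\ALG$ be an algorithm with running time $T(n)$ and expected agreement at least $1/q+\delta$, where $0<\delta\le1-1/q$. Suppose that $\ALG(A,B)_{i,j}\in\{0,(AB)_{i,j}\}$ always holds. Then there is an algorithm that makes $O(1/\delta)$ calls to $\ALG$, runs in time $O(T(n)/\delta)$, and for all $A,B$ outputs $AB$ with probability at least $2/3$.
\end{theorem}

\paragraph{Small failure probability:}
Repetition reduces the failure probability to $\eta$ at the price of a factor $\log(1/\eta)$. This is wasteful. Over $\F_2$, for example, the next theorem reaches success probability $1-1/n$ with $O(1/\eps^2+\log(n)/\eps)$ calls.

\begin{theorem}\label{thm:eta}
Let $\ALG$ be as in Theorem~\ref{thm:main}, let $0<\eta\le1/3$, and put $Q=\kappa(q,\eps)+\log(1/\eta)/\eps$. There is an algorithm that makes $O(Q)$ calls to $\ALG$, runs in time $O\big(Q\cdot(T(n)+n^2\log(Q/\eta))\big)$, and for all $A,B$ outputs $AB$ with probability at least $1-\eta$.
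\end{theorem}

\paragraph{The leading constant:}
When $K$ matrices are multiplied by the same random matrix, the number of calls per product approaches $1/\capa(\eps)$.

\begin{theorem}\label{thm:rate}
Fix $q$, $\eps$ and $\gamma>0$. There is a constant $K_0$ such that the following holds whenever $\ALG$ is as in Theorem~\ref{thm:main} and $K_0\log n\le K\le n$. There is an algorithm that makes at most $(1+\gamma)K/\capa(\eps)$ calls to $\ALG$, runs in time $O_{q,\eps,\gamma}(K(T(n)+n^2\log n))$, and for every $A\in\F^{Kn\times n}$ outputs $AB$ with probability at least $1-\gamma$ over its coins and a uniform $B\in\F^{n\times n}$.
\end{theorem}

\paragraph{Lower bounds:}
A reduction could ignore $\ALG$ and multiply the matrices itself. So an unconditional lower bound must either restrict the reduction or prove that matrix multiplication is hard. We say that a black-box reduction has \emph{hint length} $h$ if its output is a function of its coins, the replies of $\ALG$, and a string of $h$ field elements. This string may depend arbitrarily on the input and the execution. The queries may be arbitrary and adaptive, and there is no bound on the running time. The reduction of Theorem~\ref{thm:main} uses $O(n)$ hint symbols per call; see Section~\ref{sec:lower} for the others.

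\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large. Consider a reduction that makes $Q$ calls, has hint length at most $n^2/4$, and outputs $AB$ with probability at least $1-\eta\ge2/3$ for all $A,B\in\F^{n\times n}$.
\begin{enumerate}
\item If it works for every $\ALG$ as in Theorem~\ref{thm:main}, then $Q=\Omega(\kappa(q,\eps))$. If also $\eps\le1/4$, then $Q=\Omega(\log(1/\eta)/\eps)$.
\item If it works for every $\ALG$ as in Theorem~\ref{thm:onesided}, then $Q=\Omega(1/\delta)$.
\end{enumerate}
Moreover, a reduction with hint length $o(Kn^2)$ and the success guarantee of Theorem~\ref{thm:rate} makes at least $(1-\gamma-o(1))K/\capa(\eps)$ calls.
\end{theorem}

\begin{remark}
We add three comments on these results.
\begin{enumerate}
\item All reductions are uniform and call $\ALG$ only on $n\times n$ matrices. The algorithm $\ALG$ may be randomized, in which case expectations include its coins.
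\item Theorems~\ref{thm:main} and~\ref{thm:onesided} are special cases of Theorem~\ref{thm:predictor}, which applies to any algorithm that gives information about the entries of $AB$. The overhead is $\log q$ divided by the amount of information per entry.
\item Combined with Freivalds' test~\cite{Fre77}, Theorem~\ref{thm:main} gives error $\eta$ in expected time $O(\kappa T(n)+n^2\log(1/\eta))$. Indeed, rerun $\ALG^*$ until its output passes $\lceil\log(1/\eta)\rceil$ independent tests. The expected number of wrong candidates is at most $1/2$, and each passes with probability at most $\eta$. The same applies to Theorem~\ref{thm:onesided}.
\end{enumerate}
\end{remark}

\subsection{Related work}

Blum, Luby and Rubinfeld~\cite{BLR93} self-corrected algorithms that multiply most pairs of matrices exactly. Asadi, Golovnev, Gur and Shinkar~\cite{AGGS22} handled a small fraction of the pairs, using random low-rank shifts, and Hirahara and Shimizu~\cite{HS23} made the overhead nearly linear.

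For algorithms that are only partially correct, \cite{GSS24} treated agreement above $7/8$, with overhead $O(\log n)$, and one-sided error over $\F_2$. Hirahara and Shimizu~\cite{HS25a} gave a non-uniform reduction for agreement $1/p+\eps$ over prime fields, and a uniform one with overhead polynomial in $1/\eps$ over sufficiently large fields. Uniform reductions over all prime fields followed, with doubly exponential~\cite{HS25b} and then exponential~\cite{SS25} dependence on $1/\eps$. Vaikuntanathan and Zamir~\cite{VZ25} gave a uniform reduction under cryptographic assumptions.

The closest work is that of Couteau, Melissaris and Sajith~\cite{CMS26}, who obtain time $\widetilde O((T+n^2)/\eps^2)$ and success probability $2/3$ over every finite field. They query $\ALG$ along a random walk with low-rank steps, keep track of how the product changes, and finish with the identity of~\cite{BLR93}. We use the same framework. To it we add a likelihood analysis that charges each call by its information content, together with a product inequality (Lemma~\ref{lem:product}) that makes this analysis valid for steps of rank two. We then need only most entries to be right, because a linear-time code in the style of Spielman~\cite{Spi96} repairs the rest. Encoding the two factors so that their product is a tensor codeword is a known device, used for this problem in~\cite{HS25a}. Theorem~\ref{thm:rate} and the lower bounds adapt the two halves of Shannon's coding theorem~\cite{Sha48}.

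\subsection{Open problems}

\paragraph{The constant for a single product:}
Theorem~\ref{thm:rate} needs many products and a random $B$. Writing $B=(B+S)-S$ handles every $B$ with twice as many calls. We do not know the best constant for one worst-case product.

\paragraph{Unrestricted reductions:}
Theorem~\ref{thm:lower} says nothing about reductions with long hints or non-black-box reductions. Does it extend to all black-box reductions running in nearly quadratic time, assuming that matrix multiplication has no such algorithm?

\section{Preliminaries}

Throughout, $\F$ has $q$ elements, $\log$ is to base $2$, and $\wt$ denotes Hamming weight. We work on a unit-cost RAM in which a cell holds an index or a field element, either of which can be sampled uniformly or used as an address. An algorithm must write its output, so $T(n)\ge n^2$. Arithmetic on probabilities also has unit cost, but the algorithms of Theorems~\ref{thm:main} and~\ref{thm:onesided} do not use it.

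\begin{definition}
A \emph{predictor} is an algorithm that, given $A,B\in\F^{n\times n}$, outputs for each $(i,j)$ a function $f_{i,j}\colon\F\to[0,q]$ with $\sum_z f_{i,j}(z)=q$. Its \emph{rate} is
\[
\E_{A,B,i,j}\big[\log_q f_{i,j}((AB)_{i,j})\big]\enspace.
\]
\end{definition}

One should think of $f_{i,j}/q$ as a belief about the entry $(AB)_{i,j}$. For a matrix $C$ and $0\le y\le1-1/q$, the \emph{$y$-reading} of $C$ is given by $f_{i,j}(C_{i,j})=1+qy$, and $f_{i,j}(z)=1-\frac{qy}{q-1}$ for $z\ne C_{i,j}$. The average of $\log_qf_{i,j}(Z_{i,j})$ is a nondecreasing affine function of $\agr(C,Z)$, and it equals $\capa(y)$ when the agreement is $1/q+y$. In particular, if $\ALG$ is as in Theorem~\ref{thm:main}, the $\eps$-reading of its output is a predictor of rate at least $\capa(\eps)$.

\begin{proposition}\label{prop:cap}
The function $\capa$ is increasing and convex, and $\frac1{4\kappa(q,\eps)}\le\capa(\eps)\le\frac3{\kappa(q,\eps)}$.
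\end{proposition}

\begin{proof}
The derivative of $\capa(x)\ln q$ is $\ln(1+qx)-\ln(1-\frac{qx}{q-1})$, which is nonnegative and increasing. The integral of its first term over $[0,\eps]$ is at most $\eps\ln(1+q\eps)$, and at least $\frac\eps2\ln(1+\frac{q\eps}2)\ge\frac\eps4\ln(1+q\eps)$. With $x_0=\frac{q\eps}{q-1}$, the integral of the second term is
$\frac{q-1}q\big(x_0+(1-x_0)\ln(1-x_0)\big)\le\frac{q-1}qx_0^2\le2\eps^2\le2\eps\ln(1+q\eps)$.
\end{proof}

\subsection{Random Walk Tools}

Let $\Omega=\F^{n\times n}\times\F^{n\times n}$, with the uniform measure. A \emph{$k$-walk} is a sequence $X_t=(A_t,B_t)\in\Omega$ with
\[
X_{t+1}=(A_t+UV,\;B_t+U'V')\enspace,
\]
where $U,U'\in\F^{n\times k}$ and $V,V'\in\F^{k\times n}$ are uniform and fresh in each step. As in~\cite{CMS26}, the matrices $\Delta_t=A_tB_t-A_1B_1$ can be maintained in $O(kn^2)$ time per step, since
\begin{equation}\label{eq:update}
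\Delta_{t+1}=\Delta_t+U(VB_t)+(A_{t+1}U')V'\enspace.
\end{equation}

Let $W$ be the transition operator of the walk, and let $\chi$ be a nontrivial additive character of $\F$. We have $\E_{U,V}[\chi(\mathrm{tr}(M^\top UV))]=\Pr_V[VM^\top=0]=q^{-k\,\rank(M)}$. Hence the character of $\Omega$ indexed by $(M,M')$ is an eigenfunction of $W$ with eigenvalue $q^{-k(\rank(M)+\rank(M'))}$. So $W$ is self-adjoint, and on functions of mean zero its spectrum lies in $[0,\lambda]$, where $\lambda=q^{-k}$.

The next lemma bounds products along the walk. Its second part has no error term, and this is what lets us use steps of constant rank however small $\eps$ is. Comparing $W$ with a walk that either stays put or restarts is an idea of Le\'on and Perron~\cite{LP04}.

\begin{lemma}\label{lem:product}
Let $X_1,\dots,X_N$ be a $k$-walk with $X_1$ uniform, and let $\omega_1,\dots,\omega_N$ be i.i.d.\ and independent of the walk. Let $\psi(X,\omega)$ take values in $[0,M]$ with $M\ge1$, and write $\Pi=\prod_{t=1}^N\psi(X_t,\omega_t)$.
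\begin{enumerate}
\item If $\E[\psi]\le1$, then $\E[\Pi]\le1+N\lambda M^N$.
\item If $\E[\psi^2]\le1$ and $\lambda(M+2)\le1$, then $\E[\Pi]\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Averaging over $\omega$ preserves the hypotheses and $\E[\Pi]$, so assume that $\psi$ depends only on $X$.

For the first part let $u(X)=\E[\prod_{t\ge2}\psi(X_t)\mid X_2=X]$. Then $\E[\Pi]=\ip{\psi,Wu}\le\E[\psi]\E[u]+\lambda M^N$, and the bound follows by induction on $N$.

For the second part let $S$ be multiplication by $\sqrt\psi$. Then $\E[\Pi]=\ip{\sqrt\psi,(SWS)^{N-1}\sqrt\psi}$ and $\|\sqrt\psi\|^2=\E[\psi]\le1$. As $SWS$ is positive semidefinite, it suffices to show that $\ip{Su,WSu}\le\E[u^2]$ for every real function $u$. By the spectral bound and Cauchy--Schwarz,
\[
\ip{Su,WSu}\le(1-\lambda)\,\E[\sqrt\psi\,u]^2+\lambda\E[\psi u^2]
\le\E\Big[\frac{(1-\lambda)\psi}{1-\lambda\psi}\Big]\cdot\E[(1-\lambda\psi)u^2]+\lambda\E[\psi u^2]\enspace.
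\]
It remains to see that the first expectation on the right is at most $1$. This follows from $\E[\psi^2]\le1$, because for $x\in[0,M]$
\[
1+\frac{x^2-1}{2(1-\lambda)}-\frac{(1-\lambda)x}{1-\lambda x}
=\frac{(x-1)^2\,(1-\lambda(x+2))}{2(1-\lambda)(1-\lambda x)}\ge0\enspace.\qedhere
\]
\end{proof}

\subsection{Coding Tools}

We need linear-time codes with constants that do not depend on the field. The construction is Spielman's~\cite{Spi96}, who stated it over $\F_2$. We include a proof for general $\F$.

\begin{lemma}\label{lem:code}
For every $\theta\in(0,1]$ there is $\tau>0$ such that for every $\F$ and $m$ there is a linear code $\F^m\to\F^{m'}$, with $m'\le(1+\theta)m$, that can be encoded, and decoded from any $\tau m$ errors, in time $O_\theta(m)$. The code is constructed in time $m\cdot\mathrm{polylog}(m)$.
\end{lemma}

\begin{proof}
We use the lossless expanders of Capalbo, Reingold, Vadhan and Wigderson~\cite{CRVW02}. For every $\beta\in\{1/2,1/4,\dots\}$ there are constants $D,\mu>0$ such that, for every large power of two $m$, one can construct in time $m\cdot\mathrm{polylog}(m)$ a bipartite graph as follows. It has $m$ left vertices of degree at most $D$ and $\beta m$ right vertices, and every set $S$ of at most $\mu m$ left vertices has at least $\frac78D|S|$ neighbors. We may assume that $D\ge8$ and that the right degrees are bounded: start from $\beta/16$, make $8$ copies of each right vertex, split the right vertices of large degree, and add isolated ones. Let $H_m\in\F^{\beta m\times m}$ be the $0/1$ adjacency matrix. Counting edges shows that for each such $S$ at least $\frac34D|S|$ right vertices have exactly one neighbor in $S$.

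\emph{Error reduction.} Given $H_me+e'$ with $\wt(e),\wt(e')\le\mu m/4$, we find in time $O(m)$ a vector $\hat e$ with $\wt(e-\hat e)\le\wt(e')/2$. Start with $\hat e=0$, and maintain $y=H_m(e-\hat e)+e'$. While some left vertex $v$ has more than $D/2$ neighbors on which $y$ takes the same value $c\ne0$, add $c$ to $\hat e_v$. Each step decreases $\wt(y)$, and takes constant time if we keep a list of the eligible vertices.

Let $S$ be the current support of $e-\hat e$. As long as $|S|\le\mu m$, we have $\frac34D|S|\le\wt(y)+\wt(e')\le(D+2)\mu m/4$, and so $|S|\le\mu m/2$. Since $|S|$ changes by at most one per step, it never exceeds $\mu m$. At termination, each $v\in S$ has at most $D/2$ neighbors that lie outside the support of $e'$ and have no other neighbor in $S$. Thus $\frac34D|S|-\wt(e')\le\frac12D|S|$, which gives $|S|\le\wt(e')/2$.

\emph{A code of rate $1/4$.} Take $\beta=1/2$. For powers of two $m$ define $E_m\colon\F^m\to\F^{4m}$ by padding with zeros if $m$ is at most a large constant $m_0$, and otherwise by
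\[
E_m(x)=(x,\;w,\;H_{2m}w),\qquad w=E_{m/2}(H_mx)\enspace.
\]
By induction, $E_m$ corrects $\tau_0m$ errors in linear time, where $\tau_0=\min(\mu/4,1/(2m_0))$. Indeed, error reduction leaves at most $\tau_0m/2$ errors in $w$, the recursive call recovers $H_mx$, and error reduction with $e'=0$ recovers $x$.

\emph{A code of high rate.} Take $\beta\le\theta/8$, and let $\bar m<2m$ be the least power of two with $\bar m\ge m$. Encode $x$ as $(x,E_{\beta\bar m}(H_{\bar m}\bar x))$, where $\bar x$ is $x$ padded with zeros. The length is at most $(1+8\beta)m$. To decode, recover $H_{\bar m}\bar x$ and apply error reduction with $e'=0$. For bounded $m$ use the identity map, taking $\tau$ so small that $\tau m<1$.
\end{proof}

\section{A Reduction with Optimal Overhead}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:onesided}. Both follow from a statement about predictors.

\begin{theorem}\label{thm:predictor}
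Let $P$ be a predictor with running time $T(n)$ and rate at least $\rho>0$. Then there is an algorithm that makes $O(1/\rho)$ calls to $P$, runs in time $O(T(n)/\rho)$, and for all $A,B$ outputs $AB$ with probability at least $2/3$.
\end{theorem}

\subsection{Computing most entries on a random input}

We first make all entries, and all wrong values, look alike to the predictor.

\begin{definition}
A \emph{scrambled call} on $(A,B)$ samples uniform permutations $\pi,\sigma$ of the indices and uniform $c_1,\dots,c_n\in\F\setminus\{0\}$. Let $A'$ have $c_i$ times row $i$ of $A$ as its row $\pi(i)$, and let $B'$ have column $j$ of $B$ as its column $\sigma(j)$. The call runs the predictor on $(A',B')$, obtains functions $f'_{i,j}$, and returns $f_{i,j}(z)=f'_{\pi(i),\sigma(j)}(c_iz)$.
\end{definition}

With $Z'=A'B'$, every $d\in\F$ satisfies
\begin{equation}\label{eq:scramble}
f_{i,j}\big((AB)_{i,j}+d\big)=f'_{\pi(i),\sigma(j)}\big(Z'_{\pi(i),\sigma(j)}+c_id\big)\enspace.
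\end{equation}
If $(A,B)$ is uniform, then $(A',B')$ is uniform and independent of $(\pi,\sigma,c)$.

\begin{algorithm}[H]
\caption{Computing most entries of a random product}\label{alg:apx}
\KwIn{$A,B\in\F^{n\times n}$, a predictor $P$, a number of calls $N$}
\KwOut{A matrix $C$ that approximates $AB$}
Sample a $2$-walk $(A_t,B_t)_{t\le N}$ starting at $(A,B)$, and compute $\Delta_t=A_tB_t-AB$ by~\eqref{eq:update}

\For{$t=1,\dots,N$}{
Make a scrambled call on $(A_t,B_t)$, obtaining $f^{(t)}_{i,j}$, and set $g^{(t)}_{i,j}=(1+f^{(t)}_{i,j})/2$
}

\For{each entry $(i,j)$}{
Let $C_{i,j}$ be a value $z\in\F$ that maximizes $\prod_t g^{(t)}_{i,j}(z+(\Delta_t)_{i,j})$
}
\end{algorithm}

\medskip
The analysis uses $q$ test functions, one for each way in which the decoding of an entry can fail. Put $s=1/(12\log q)$. Given a call on $(A,B)$, an entry $(i,j)$ and a number $J\in[0,\ln q]$, let $z=(AB)_{i,j}$ and $g=(1+f_{i,j})/2$, and define
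\[
\psi_0=g(z)^{-s}\,e^{sJ/2},\qquad\psi_d=g(z+d)^{1/2}\quad(d\ne0)\enspace.
\]
Since $1/2\le g\le q$, all of them take values in $[0,\sqrt q]$. In view of~\eqref{eq:scramble}, their second moments are controlled by the following claim.

\begin{claim}\label{clm:moments}
Let $f\colon\F\to[0,q]$ with $\sum_xf(x)=q$ and $z\in\F$ be jointly random, with $\E[\ln f(z)]\ge J\ge0$. Let $c\in\F\setminus\{0\}$ be uniform and independent of them, and let $g=(1+f)/2$. Then $\E[g(z)^{-2s}]\le e^{-sJ}$, and for every $d\ne0$ we have $\E[f(z+cd)]\le1$ and $\E[g(z+cd)]\le1$.
\end{claim}

\begin{proof}
By Jensen's inequality $\E[f(z)]\ge1$, so $\E[f(z+cd)]=\frac{q-\E[f(z)]}{q-1}\le1$. The bound for $g(z+cd)$ follows.

For the first bound it suffices to show that $\big(\frac{1+x}2\big)^{-2s}\le1-s\ln x$ for $x\in(0,q]$. Put $v=\ln\frac{1+x}2\in(-\ln2,\ln q]$. As $|2sv|\le1$, we have $e^{-2sv}\le1-2sv+4s^2v^2$. So it is enough that $\varphi(v)\ge2sv^2$, where
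\[
\varphi(v)=v-\tfrac12\ln x=v-\tfrac12\ln(2e^v-1)=-\tfrac12\ln\big(1-(1-e^{-v})^2\big)\enspace.
\]
For $v\le1$ we have $\varphi(v)\ge\frac12(1-e^{-v})^2\ge\frac12(1-1/e)^2v^2\ge v^2/6$. The function $\varphi$ is convex with $\varphi(0)=0$, so for $1\le v\le\ln q$ we have $\varphi(v)\ge v\varphi(1)\ge v/6\ge v^2/(6\log q)$. In both cases $\varphi(v)\ge2sv^2$.
\end{proof}

\begin{claim}\label{clm:witness}
Fix an entry, and let $\psi^{(t)}_d$ be the test functions of call $t$, defined with $J=J_t$. Suppose that $\sum_tJ_t\ge L\ln q$ with $L\ge8$. Put $b_0=2^{L/48}$, and $b_d=q^{L/8}$ for $d\ne0$. If the entry is decoded wrongly, then $\prod_t\psi_d^{(t)}\ge b_d$ for some $d\in\F$. Furthermore, $\sum_d1/b_d\le3\cdot2^{-L/48}$.
\end{claim}

\begin{proof}
Let $z_t=(A_tB_t)_{i,j}$ and $J^*=\sum_tJ_t$. The candidate $(AB)_{i,j}+d$ has score $\prod_tg^{(t)}_{i,j}(z_t+d)$. If the true value has score at most $e^{J^*/4}$, then $\prod_t\psi_0^{(t)}\ge e^{sJ^*/4}\ge b_0$. Otherwise, some $d\ne0$ has score at least $e^{J^*/4}$, and $\prod_t\psi_d^{(t)}\ge e^{J^*/8}\ge b_d$. Finally, $\sum_{d\ne0}1/b_d\le q^{1-L/8}\le2^{1-L/8}$.
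\end{proof}

\begin{lemma}\label{lem:apx}
If $(A,B)$ is uniform and $N\rho\ge8$, then each entry of the output of Algorithm~\ref{alg:apx} is wrong with probability at most $3\cdot2^{-N\rho/48}$.
\end{lemma}

\begin{proof}
Fix the entry, and take $J_t=\rho\ln q$ for all $t$. The quantity $\psi^{(t)}_d$ is a function of $(A_t,B_t)$ and of the fresh coins of call $t$. On a uniform pair, the position $(\pi(i),\sigma(j))$ and the scalar $c_i$ are uniform and independent of $(A',B')$ and $f'$. So~\eqref{eq:scramble} and Claim~\ref{clm:moments} give $\E[\psi_d^2]\le1$ for all $d$. Since $q^{-2}(\sqrt q+2)\le1$, Lemma~\ref{lem:product} gives $\E[\prod_t\psi_d^{(t)}]\le1$. Now apply Markov's inequality, and Claim~\ref{clm:witness} with $L=N\rho$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:predictor}, \ref{thm:main} and~\ref{thm:onesided}}

Let $G\in\F^{2n\times n}$ generate the code of Lemma~\ref{lem:code} with $\theta=1$, padded with zeros to length $2n$, and let $\tau$ be its constant.

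\medskip
\begin{algorithm}[H]
\caption{Computing every entry of every product}\label{alg:exact}
\KwIn{$A,B\in\F^{n\times n}$, a subroutine $\mathrm{APX}$}
\KwOut{$AB$}
Encode the columns of $A$ and the rows of $B$, obtaining $GA$ and $BG^\top$

\For{each of the two $n\times n$ blocks $\hat A$ of $GA$ and each of the two blocks $\hat B$ of $BG^\top$}{
Sample uniform $R,S\in\F^{n\times n}$

Set the corresponding block of $Y\in\F^{2n\times2n}$ to
$\mathrm{APX}(\hat A+R,\hat B+S)-\mathrm{APX}(R,\hat B+S)-\mathrm{APX}(\hat A+R,S)+\mathrm{APX}(R,S)$
}

Decode each column of $Y$, using $0$ if the decoder fails or exceeds its time bound

Decode each row of the resulting $n\times2n$ matrix in the same way, and return the result
\end{algorithm}

\begin{claim}\label{clm:exact}
For all $A,B$, each of the $16$ inputs to $\mathrm{APX}$ is uniformly distributed. If the $16$ outputs contain at most $\tau^2n^2$ wrong entries in total, then Algorithm~\ref{alg:exact} returns $AB$.
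\end{claim}

\begin{proof}
The first statement is clear. With exact products we would have $Y=G(AB)G^\top$. So $Y$ differs from this matrix in at most $\tau^2n^2$ entries, and at most $\tau n$ columns contain more than $\tau n$ errors. After the columns are decoded, the matrix agrees with $(AB)G^\top$ outside those columns. Every row is then decoded correctly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:predictor}]
Run Algorithm~\ref{alg:exact} with Algorithm~\ref{alg:apx} as $\mathrm{APX}$, and $N=\lceil48\log(144/\tau^2)/\rho\rceil$.

\paragraph{Correctness:}
By Lemma~\ref{lem:apx}, the expected total number of wrong entries is at most $16n^2\cdot3\cdot2^{-N\rho/48}\le\tau^2n^2/3$. Markov's inequality and Claim~\ref{clm:exact} give success probability at least $2/3$.

\paragraph{Running time:}
There are $16N=O(1/\rho)$ calls. The walk, the scrambling and the code cost $O(Nn^2)$ in total. The maximization costs $O(Nqn^2)$, which is $O(NT(n))$ because $P$ writes $qn^2$ numbers.
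\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the $\eps$-reading of $\ALG$, which has rate at least $1/(4\kappa(q,\eps))$ by Proposition~\ref{prop:cap}. There is no need to write its functions down. Each $g^{(t)}_{i,j}$ takes the same two values, with the larger one at a single point. So the maximization is a plurality vote among the $N$ elements
\[
c_i^{-1}\,\ALG(A',B')_{\pi(i),\sigma(j)}-(\Delta_t)_{i,j}\enspace,
\]
one from each call. This takes $O(N)$ time per entry, using a table of counters in which only the cells that are needed are initialized.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
If $\delta<2/n$, the schoolbook algorithm runs in time $O(n^2/\delta)$. Assume $\delta\ge2/n$. An entry of a random product is zero with probability at most $1/q+2^{-n}\le1/q+\delta/2$. Hence a random entry of $\ALG(A,B)$ is nonzero with probability at least $\delta/2$. Let $f_{i,j}$ put all of its mass on $\ALG(A,B)_{i,j}$ if this value is nonzero, and let $f_{i,j}\equiv1$ otherwise. This predictor has rate at least $\delta/2$. The maximization amounts to taking the vote of any call whose answer was nonzero, if there is one, and again costs $O(N)$ per entry.
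\end{proof}

\section{Small Failure Probability}

In this section we prove Theorem~\ref{thm:eta}. We weight each call by its measured quality, and we study many entries at once. Write $\kappa=\kappa(q,\eps)$ and $\zeta=\tau^2/16$. By Claim~\ref{clm:exact}, and after replacing $\eta$ by $\eta/16$, it suffices to give a subroutine that on a uniform input has more than $\zeta n^2$ wrong entries with probability at most $\eta$.

Let $r=\lceil\log(4/\eta)\rceil$ and $N=\lceil C_0(\kappa+r/\eps)\rceil$, where $C_0$ is a large absolute constant. If $Nr>n$, the schoolbook algorithm meets the time bound, so assume $Nr\le n$. We run Algorithm~\ref{alg:apx} with an $r$-walk in place of the $2$-walk, and with the following predictor.

On input $(A',B')$ run $\ALG$, and let $1/q+x$ be the agreement of its output with $A'B'$. Compute $O(\kappa\log(N/\eta))$ independent random entries of $A'B'$ directly, and let $1/q+\hat x$ be the agreement observed on them. Output the $y$-reading of the answer of $\ALG$, where $y=\max\big(0,\frac34(\hat x-\frac\eps{12})\big)$. With $x^+=\max(x,0)$, we say that the call is \emph{accurate} if
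\[
x^+/2-\eps/8\le y\le x^+\enspace.
\]
Let $x_t,y_t$ be the values in call $t$, and set $J_t=\capa(y_t)\ln q$. Let $\mathcal G$ be the event that all calls are accurate and $\sum_tx_t^+\ge N\eps/2$.

\begin{claim}\label{clm:good}
We have $\Pr[\mathcal G]\ge1-\eta/2$. On $\mathcal G$ we have $\sum_tJ_t\ge L\ln q$ for $L=C_0/256$.
\end{claim}

\begin{proof}
A call is accurate whenever $|\hat x-x|\le v$, where $v=|x|/3+\eps/12$. Each sample has variance at most $1/q+3v$. By Bernstein's inequality, $m$ samples fail to give this precision with probability at most $2\exp(-mv^2/(2/q+7v))$. The exponent is $\Omega(m\min(q\eps^2,\eps))=\Omega(m/\kappa)$. So we can make each call inaccurate with probability at most $\eta/(4N)$.

On a uniform pair $\E[x^+]\ge\eps$, and $e^{-u/2}\le1-3u/8$ for $u\in[0,1]$. Therefore $\psi=\exp(3\eps/16-x^+/4)\le\sqrt q$ satisfies $\E[\psi^2]\le1$. By Lemma~\ref{lem:product} and Markov's inequality, $\Pr[\sum_tx_t^+<N\eps/2]\le e^{-N\eps/16}\le\eta/4$.

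On $\mathcal G$ we have $\sum_ty_t\ge N\eps/8$. By Proposition~\ref{prop:cap}, $\sum_t\capa(y_t)\ge N\capa(\eps/8)\ge N/(256\kappa)\ge L$.
\end{proof}

\begin{claim}\label{clm:many}
Fix $r$ entries lying in distinct rows and distinct columns. The probability that $\mathcal G$ holds and all of them are decoded wrongly is at most $(\zeta/4)^r$.
\end{claim}

\begin{proof}
Fix $d_1,\dots,d_r\in\F$. For a single call, let $\Psi$ be the indicator that the call is accurate, multiplied by the product over $\ell\le r$ of the test function $\psi_{d_\ell}$ of the $\ell$-th entry. Then $0\le\Psi\le q^{r/2}$.

Consider a call on a uniform pair. Condition on $(A',B')$, the answer of $\ALG$ and the sample, and suppose that the call is accurate. Either $y=0$ or $y\le x$, so the average of $\ln f'_{i,j}(Z'_{i,j})$ over all positions is at least $J=\capa(y)\ln q$. The $r$ relevant scalars $c_i$ are independent and uniform. The $r$ scrambled positions are uniform among tuples with distinct rows and distinct columns. Their distribution has density at most $(1-r/n)^{-2r}\le e^{4r^2/n}$ with respect to $r$ independent uniform positions. For independent positions the expectation factors, and Claim~\ref{clm:moments} applies to each factor. Hence $\E[\Psi^2]\le e^{4r^2/n}$.

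Since $q^{-r}(q^{r/2}+2)\le1$, Lemma~\ref{lem:product} applied to $e^{-2r^2/n}\Psi$ gives $\E[\prod_t\Psi^{(t)}]\le e^{2Nr^2/n}\le e^{2r}$. If $\mathcal G$ holds and all $r$ entries are wrong, Claim~\ref{clm:witness} provides $d_1,\dots,d_r$ with $\prod_t\Psi^{(t)}\ge\prod_\ell b_{d_\ell}$. By Markov's inequality and a union bound, this has probability at most
\[
e^{2r}\Big(\sum_d1/b_d\Big)^r\le\big(3e^2\cdot2^{-L/48}\big)^r\le(\zeta/4)^r
\]
when $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eta}]
Suppose that more than $\zeta n^2$ entries are wrong. Then a random $r$-tuple of entries in distinct rows and columns consists only of wrong entries with probability at least $(\zeta-2r/n)^r\ge(\zeta/2)^r$, where we used $r\le n/C_0$. By Claim~\ref{clm:many}, the probability that $\mathcal G$ holds and this many entries are wrong is at most $2^{-r}\le\eta/4$. Together with Claim~\ref{clm:good}, this proves correctness.

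Each step of the walk costs $O(rn^2)$. The sampling costs $O(n\kappa\log(N/\eta))=O(n^2\log(N/\eta))$ per call, since $\kappa\le n$. The maximization is a weighted plurality vote, which costs $O(N)$ per entry.
\end{proof}

\section{The Leading Constant}

In this section we prove Theorem~\ref{thm:rate}. Algorithm~\ref{alg:apx} protects each entry with a repetition code. We now replace it by a random linear code across $b$ blocks of $A$. Let $P$ be the $\eps$-reading of $\ALG$, and put $\rho=\capa(\eps)$ and $I=\rho\ln q$. Constants in this section may depend on $q,\eps,\gamma$.

\begin{lemma}\label{lem:inner}
Fix $\theta\in(0,1/4)$ and $\xi>0$. For every sufficiently large constant $b$ there is a procedure that makes $N=\lceil\frac{b+1}{(1-3\theta)\rho}\rceil$ calls, runs in time $O(T(n))$, and has the following property. For all $F_1,\dots,F_b\in\F^{n\times n}$ and a uniform $B$, it computes each entry of each $F_\ell B$ with error probability at most $\xi$.
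\end{lemma}

\begin{proof}
Let $k$ be a constant with $Nq^{N-k}\le1$. Sample a uniform $F_0$ and a $k$-walk $(R_t,B_t)$ starting at $(F_0,B)$. For each $t\le N$ sample $u_t\in\F^{b+1}$ with $u_{t,0}=1$ and the other coordinates uniform. Make a scrambled call on $(R_t+\sum_{\ell\ge1}u_{t,\ell}F_\ell,\;B_t)$, and put $g^{(t)}=\theta+(1-\theta)f^{(t)}$. The product of this pair is $\sum_{\ell\ge0}u_{t,\ell}F_\ell B+\Delta_t$, where
\[
\Delta_t=(R_t-F_0)B_t+\Big(\sum_{\ell\ge0}u_{t,\ell}F_\ell\Big)(B_t-B)\enspace.
\]
We can compute $\Delta_t$ in time $O(n^2)$, as $R_t-F_0$ and $B_t-B$ have known factorizations of constant rank. For each $(i,j)$, output the vector $z\in\F^{b+1}$ that maximizes the score $\prod_tg^{(t)}_{i,j}(\ip{u_t,z}+(\Delta_t)_{i,j})$. The correct vector is $z^*=((F_\ell B)_{i,j})_{\ell=0}^b$.

Regard $u_t$ as part of the fresh coins of call $t$. Each queried pair is uniform and independent of $u_t$. By concavity, the logarithm of each factor in the score of $z^*$ has mean at least $(1-\theta)I$, and it lies in $[\ln\theta,\ln q]$. By the spectral bound, the covariance of the terms $t$ and $t'$ is at most $2^{-|t-t'|}\ln^2(q/\theta)$. So by Chebyshev's inequality, the score of $z^*$ is at most $e^{(1-2\theta)NI}$ with probability at most $3\ln^2(q/\theta)/(\theta^2I^2N)$.

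For $z\ne z^*$, the offset $\ip{u_t,z-z^*}$ is either a nonzero constant or uniform in $\F$. Each factor in the score of $z$ has mean at most $1$: by Claim~\ref{clm:moments} in the first case, and because $f^{(t)}_{i,j}$ averages to $1$ in the second. By the first part of Lemma~\ref{lem:product}, the score has mean at most $2$. So some $z\ne z^*$ has score at least $e^{(1-2\theta)NI}$ with probability at most $2q^{b+1}e^{-(1-2\theta)NI}\le2e^{-\theta NI}$. Both bounds tend to $0$ as $b$ grows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Choose a small $\theta$, let $\tau$ be given by Lemma~\ref{lem:code}, and apply Lemma~\ref{lem:inner} with $\xi=\tau/9$ and a large $b$. Encode the columns of $A$, pad with zero rows, and cut the result into $m=\lceil(1+\theta)K/b\rceil$ groups of $b$ blocks of size $n\times n$. For each group independently, sample $U\in\F^{n\times k'}$ and $V\in\F^{k'\times n}$ with $k'=O(\log n)$. Run the procedure of Lemma~\ref{lem:inner} on the group and $B+UV$, and subtract the products of the blocks with $UV$. Finally, decode each of the $n$ columns.

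The running time is as claimed. The number of calls is $mN$, which is at most $(1+\gamma)K/\rho$ if $\theta$ is small enough and then $b$ and $K_0$ are large enough.

For a group $a$ and a column $j$, let $e_{a,j}(B)$ be the expected fraction of wrong entries in that column when the procedure is run on group $a$ and $B$. Its mean over $B$ is at most $\xi$. In our algorithm, the expected fraction given $B$ is $\E_{U,V}[e_{a,j}(B+UV)]$. This function of $B$ has the same mean, and by the spectral bound its variance is at most $q^{-2k'}$. By Chebyshev's inequality and a union bound, for a suitable $k'=O(\log n)$ all $mn$ of these expectations are at most $2\xi$, except with probability $\gamma/2$ over $B$.

Fix such a $B$. The groups are now independent. By Hoeffding's inequality, a given column has more than a $3\xi$ fraction of errors with probability at most $e^{-2m\xi^2}$, which is at most $\gamma/(2n)$ for large $K_0$. If this happens for no column, every column has at most $3\xi\cdot mbn\le\tau Kn$ errors and is decoded correctly.
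\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first check that our reductions lie in the model. Apart from the coins and the replies, their decoders use only the low-rank corrections and, in Theorem~\ref{thm:eta}, the estimates $\hat x$. By~\eqref{eq:update}, the correction for a step of rank $k$ is determined by the coins and $2kn$ field elements. So the hint length per call is $O(n)$ in Theorems~\ref{thm:main} and~\ref{thm:onesided}, $O(n\log(Q/\eta))$ in Theorem~\ref{thm:eta}, and $O(n\log n)$ in Theorem~\ref{thm:rate}. In the first three theorems the total is at most $n^2/4$, unless the stated time bound is already $\Omega(n^3)$. In the last it is $o(Kn^2)$.

A \emph{channel} $\Gamma$ assigns to each $z\in\F$ a distribution $\Gamma_z$ on $\F$. Let $\ALG_\Gamma$ compute the product of its inputs and pass every entry through $\Gamma$, with fresh independent coins. The next lemma is a form of Fano's inequality.

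\begin{lemma}\label{lem:fano}
Suppose that some distribution $\nu$ on $\F$ satisfies $\mathrm{KL}(\Gamma_z\|\nu)\le c\ln q$ for all $z$. Let $w=\lceil\log(2n)\rceil$. Suppose that a reduction with $Q$ calls to $\ALG_\Gamma$ and hint length $h$ computes $AB$ with probability $p\ge1/n$, for uniform $A\in\F^{Kn\times n}$ and $B\in\F^{n\times n}$. Then
\[
Qcn^2+1\ge(p-1/n)\big(Kn(n-w)-h\big)\enspace.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that the output is $AB$ and $\rank(B)\ge n-w$. The kernel of $B$ has expected size less than $2$, so $\Pr[\rank(B)<n-w]\le2q^{-w}\le1/n$. Thus $\mathcal E$ has probability $p_1\ge p-1/n$.

In a second experiment, every entry of every reply is drawn independently from $\nu$. The coins and the replies are now independent of the input, and once they are fixed there are at most $q^h$ possible outputs. Given $B$, the product $AB$ is uniform on a set of size $q^{Kn\cdot\rank(B)}$. So in this experiment $\mathcal E$ has probability $p_0\le q^{h-Kn(n-w)}$.

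By the chain rule, the divergence between the two joint distributions of input, coins and replies is at most $Qn^2c\ln q$. By data processing, it is at least $p_1\ln(1/p_0)-\ln2$. Dividing by $\ln q$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Gamma$ keep a symbol with probability $1/q+\eps$, and otherwise replace it by a uniformly random different symbol. Then $\ALG_\Gamma$ satisfies the hypothesis of Theorem~\ref{thm:main}, and we may take $\nu$ uniform and $c=\capa(\eps)$. Lemma~\ref{lem:fano} gives the last statement of the theorem. With $K=1$ and Proposition~\ref{prop:cap} it gives $Q=\Omega(\kappa(q,\eps))$.

For one-sided error, let $\Gamma$ keep a symbol with probability $\delta'=\delta q/(q-1)\le2\delta$, and otherwise output $0$. An entry of a random product is zero with probability at least $1/q$, so the expected agreement is at least $\delta'+(1-\delta')/q=1/q+\delta$. Let $\nu$ be uniform with probability $\delta'$, and $0$ otherwise. By convexity of the divergence we may take $c=\delta'$, and so $Q=\Omega(1/\delta)$.

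Finally, let $\eps\le1/4$ and $\eps'=\eps q/(q-1)\le\min(2\eps,1/2)$. Let $\ALG$ return the exact product with probability $\eps'$, and a uniformly random matrix otherwise. Its expected agreement is $1/q+\eps$. With probability $(1-\eps')^Q\ge2^{-4\eps Q}$, all $Q$ replies are of the second kind. Conditioned on this we are in the second experiment of Lemma~\ref{lem:fano}, and on a uniform input the reduction succeeds with probability at most $1/n+q^{h-n(n-w)}\le1/2$. Hence $\eta\ge2^{-4\eps Q-1}$, which for $\eta\le1/3$ gives $Q=\Omega(\log(1/\eta)/\eps)$.
\end{proof}

\end{document}
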